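\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PSyn}{\mathsf{PSyn}}
\newcommand{\PSem}{\mathsf{PSem}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\mrk}{\mathsf{mark}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\val}{\mathsf{val}}

\title{The Exact Cost of Good-for-MDPs Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of states needed to make a nondeterministic
B\"uchi automaton with $n$ states good for Markov decision processes
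(GFM). The answer is exactly $3^n-2^n$, the size of the slim automata
of Hahn et al. Our lower bound uses a four-letter alphabet and holds
for every acceptance condition and every branching degree; the best
previous lower bound was $2^{n-O(1)}$. For limit-deterministic GFM
B\"uchi automata we show that the answer is exactly $3^n-1$, and we
construct such automata with branching degree two and fewer than twice
this number of states. Finally, we prove that deciding whether a
B\"uchi automaton is GFM is \textsc{ExpTime}-complete, which closes the
gap between the known \textsc{PSpace} lower bound and
\textsc{ExpTime} upper bound.
\end{abstract}

\section{Introduction}

To control a Markov decision process (MDP) against an $\omega$-regular
specification, one usually translates the specification into an
automaton and works with the product of the two. If the automaton is
nondeterministic, the controller also has to pick its transitions, and
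has to do so before the rest of the input is known. This may lower the
probability of success. Hahn, Perez, Schewe, Somenzi, Trivedi, and
Wojtczak \cite{Hahn20} call an automaton \emph{good for MDPs} (GFM) if
it never does.

Given a nondeterministic B\"uchi automaton (NBA), they offer two ways
to proceed. One can translate it into a \emph{slim} GFM automaton,
which has at most two successors per state and letter and whose states
are the $3^n-2^n$ pairs $T\subsetneq S$ of sets of states of the NBA.
Or one can try to show, by simulation, that the NBA is GFM already.
This paper determines the worst-case cost of the translation and of
the test.

\noindent\textbf{Related Work.}
Limit-deterministic B\"uchi automata (LDBAs) have long served in the
analysis of MDPs \cite{Vardi85,Courco95,Hahn15,Sicker16}, and more
recently in reinforcement learning \cite{Hahn19}. Both the LDBAs of
\cite{Hahn15} and the slim automata of \cite{Hahn20} are built from
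the breakpoint construction \cite{Miyano84} and have $\Theta(3^n)$
states. A complexity argument in \cite[Theorem~3]{Hahn20} shows that
the translation needs exponential time. Schewe and Tang
\cite{Schewe23s} proved a lower bound of $2^{n-O(1)}$ states, already
for safety and reachability automata. Schewe, Tang, and Zhanabekova
\cite{Schewe23d} showed that deciding the GFM property is
\textsc{PSpace}-hard and in \textsc{ExpTime}. To our knowledge these
are the best bounds so far; see \cite{Li26} for a survey of the area.

Closest in spirit to our lower bound is the result of Boker,
Kupferman, and Rosenberg \cite{Boker10} that the breakpoint
construction is asymptotically optimal for removing alternation. Their
bound applies to all NBAs for a given language. Our languages have
small NBAs, so the argument has to use the GFM property itself. In
choosing letters that generate many transition graphs, we follow Yan's
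full automata technique \cite{Yan08}.

\noindent\textbf{Contribution.}
Our main result strengthens the slim automata theorem
\cite[Theorem~2]{Hahn20} to an exact bound. We give NBAs with $n$
states and four letters for which every equivalent GFM automaton has at
least $3^n-2^n$ states. The bound allows any branching degree and any
Muller condition on transitions. In the worst case, therefore, neither
simulation-based reduction nor a switch to parity, Rabin, or
Emerson--Lei acceptance can save a single state of the slim automaton.

The second contribution concerns limit determinism. The same bound
holds for the deterministic part of every equivalent LDBA, whether or
not it is GFM, and the exact bound for GFM LDBAs is $3^n-1$. We also
show that limit determinism and slimness can be had together, with
$2(3^n-2^n)$ states.

Third, we show that deciding the GFM property is
\textsc{ExpTime}-complete. Hardness holds even for NBAs that accept all
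words.

\noindent\textbf{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation and recalls the known
constructions. Section~\ref{sec:size} proves the main result.
Section~\ref{sec:ldba} treats limit-deterministic automata, and
Section~\ref{sec:decide} treats the decision problem.

\section{Preliminaries}
\label{sec:prelim}

An \emph{automaton} $\Aa=\langle\Sigma,Q,q_0,\Delta,\Ff\rangle$ has a
finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state
$q_0$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and an
acceptance condition $\Ff\subseteq 2^\Delta$. A \emph{run} is an
infinite path from $q_0$. It is \emph{accepting} if the set of
transitions that it takes infinitely often belongs to $\Ff$. This
covers all the usual acceptance conditions, on states or on
transitions. We write $\Ll(\Aa)$ for the set of words that have an
accepting run. Automata need not be complete, so rejecting sinks are
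not counted.

In an \emph{NBA}, $\Ff$ consists of the sets that meet a given set
$\Gamma\subseteq\Delta$ of accepting transitions. An \emph{LDBA} is an
NBA whose states are partitioned into an initial part $Q_i$ and a
deterministic part $Q_f$: no transition leaves $Q_f$, states in $Q_f$
have at most one successor per letter, and all accepting transitions
lie within $Q_f$. An automaton is \emph{slim} if every state has at
most two successors per letter.

An \emph{MDP} $\Mm$ has finitely many states, one of them initial.
Each state $s$ has a label $L(s)\in\Sigma$ and a finite nonempty set of
actions, and each action has a distribution over successor states. A
\emph{Markov chain} is an MDP with one action per state. The
\emph{semantic} value $\PSem(\Mm,\Aa)$ is the supremum, over all
strategies, of the probability that the sequence of labels is in
$\Ll(\Aa)$.

In a state $(s,q)$ of the \emph{product} $\Mm\times\Aa$, a strategy
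picks an action and a transition $(q,L(s),q')$. Then a successor $s'$
is drawn, and the play moves to $(s',q')$. The play is lost if there is
no such transition.\footnote{We label states, as in \cite{Schewe23d},
whereas \cite{Hahn20} labels transitions. What matters is that the
automaton moves when the current letter is known and the next one has
not yet been drawn.} The \emph{syntactic} value $\PSyn(\Mm,\Aa)$ is
the supremum of the probability that the resulting run of $\Aa$ is
accepting. Clearly $\PSyn(\Mm,\Aa)\le\PSem(\Mm,\Aa)$.

\begin{definition}[GFM automata \cite{Hahn20}]
An automaton $\Aa$ is \emph{GFM} if $\PSyn(\Mm,\Aa)=\PSem(\Mm,\Aa)$
for every MDP $\Mm$. An LDBA that is GFM is called \emph{suitable}
(an SLDBA).
\end{definition}

It suffices to check this equality on Markov chains, because
$\omega$-regular objectives have optimal finite-memory strategies
\cite{Baier08,Schewe23d}. We use two further standard facts. A Markov
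chain almost surely enters a leaf strongly connected component (LSCC)
and then takes each of its transitions infinitely often. Every
nonempty $\omega$-regular language contains an ultimately periodic
word.

Let $\Bb=\langle\Sigma,Q,q_0,\Delta,\Gamma\rangle$ be an NBA. For
$S\subseteq Q$, let $\delta(S,\sigma)$ and $\gamma(S,\sigma)$ be the
sets of $\sigma$-successors of $S$ under $\Delta$ and $\Gamma$,
respectively. Let $P=\{(S,T)\mid T\subsetneq S\subseteq Q\}$. For
$(S,T)\in P$ and $\sigma\in\Sigma$, put
\[
R=\delta(S,\sigma),\qquad R'=\delta(T,\sigma)\cup\gamma(S,\sigma)\subseteq R .
\]
The \emph{breakpoint transition} from $(S,T)$ on $\sigma$ leads to
$(R,R')$ if $R'\ne R$. If $R'=R\neq\emptyset$, it leads to
$(R,\emptyset)$ and is called a \emph{reset}. If
$\emptyset\ne R'\ne R$, there is also a \emph{promotion} to
$(R',\emptyset)$. The slim automaton $\Ss$ has states $P$, initial
state $(\{q_0\},\emptyset)$, and all these transitions. Its accepting
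transitions are the resets and the promotions.

\begin{theorem}[\cite{Hahn15}, {\cite[Theorems 1 and 2]{Hahn20}}]
\label{thm:known}
Let $\Bb$ be an NBA with $n$ states.
\begin{enumerate}
\item The automaton $\Ss$ has $3^n-2^n$ states, is slim and GFM, and
recognizes $\Ll(\Bb)$.
\item There is an SLDBA for $\Ll(\Bb)$ whose initial part consists of
the nonempty subsets of $Q$ and whose deterministic part is $P$. It has
$3^n-1$ states.
\end{enumerate}
\end{theorem}

\section{The Size of Good-for-MDPs Automata}
\label{sec:size}

We show that a GFM automaton can be forced to represent every pair
$(S,T)\in P$. For each nonempty set $S$ we design one Markov chain.
Different chains require disjoint sets of states, and the chain for $S$
requires a separate state for every $T\subsetneq S$.

\subsection{Constructing Hard Instances}

Fix $n\ge2$ and let $[n]=\{1,\dots,n\}$. The NBA $\Bb_n$ has states
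$[n]$, initial state $1$, and alphabet
$\{\mathtt a,\mathtt b,\mathtt c,\mathtt m\}$. Every state $y$ has
exactly one incoming transition for each letter $\sigma$, namely
$(f_\sigma(y),\sigma,y)$, where
\begin{itemize}
\item $f_{\mathtt a}$ is the cycle $(1\;2\;\cdots\;n)$ and
$f_{\mathtt b}$ is the transposition $(1\;2)$,
\item $f_{\mathtt c}(2)=1$ and $f_{\mathtt c}(y)=y$ for $y\neq2$, and
\item $f_{\mathtt m}$ is the identity.
\end{itemize}
The only accepting transition is $(1,\mathtt m,1)$.

For every finite word $v$ and state $y$, exactly one path labeled $v$
ends in $y$. We write $f_v(y)$ for its first state, and say that $v$
\emph{marks} $y$ if this path takes the accepting transition. The set
of states that $\Bb_n$ can reach on a word $u$ is
$\reach(u)=f_u^{-1}(1)$.

Since $f_{\mathtt a}$ and $f_{\mathtt b}$ generate the symmetric group,
we can fix the following nonempty words, which we call \emph{blocks}.
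\begin{itemize}
\item For a permutation $\pi$ of $[n]$, the block
$\perm_\pi\in\{\mathtt a,\mathtt b\}^+$ moves each state $x$ to
$\pi(x)$. That is, $f_{\perm_\pi}=\pi^{-1}$.
\item For $i\ne j$, let
$\cpy_{i,j}=\perm_\pi\,\mathtt c\,\perm_{\pi^{-1}}$, where $\pi(i)=1$
and $\pi(j)=2$. Let $\cpy_{i,i}=\perm_{\mathrm{id}}$. The function
$f_{\cpy_{i,j}}$ maps $j$ to $i$ and fixes all other states.
\item Let $\mrk_j=\perm_\pi\,\mathtt m\,\perm_{\pi^{-1}}$, where
$\pi(j)=1$. The function $f_{\mrk_j}$ is the identity, and $\mrk_j$
marks $j$ and no other state.
\end{itemize}

Let $\emptyset\neq S\subseteq[n]$. The \emph{updates} for $S$ are the
blocks $\cpy_{i,j}$ and $\mrk_j$ with $i,j\in S$. The \emph{$S$-blocks}
are the updates for $S$ and the blocks $\perm_\pi$ for which $\pi$
fixes all states outside $S$. Every concatenation $v$ of $S$-blocks
satisfies
\begin{equation}
\label{eq:block}
f_v(S)\subseteq S,\qquad\text{and for all } y\notin S:\ \
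f_v(y)=y \text{ and $v$ does not mark $y$.}
\end{equation}
In particular, $\reach(u)=S$ implies $\reach(uv)=S$. We fix a nonempty
word $u_S$ with $\reach(u_S)=S$: it moves $1$ to some $i\in S$ and then
applies $\cpy_{i,j}$ for all $j\in S$.

Let $r=|S|!$, and list the permutations of $S$ as
$\pi_0,\dots,\pi_{r-1}$, with $\pi_0=\mathrm{id}$. Put
$\pi_r=\mathrm{id}$, and extend each $\pi_k$ by the identity outside
$S$. The \emph{tour} of $S$ is the sequence of blocks $t_1,\dots,t_r$
with $t_k=\perm_{\pi_k\circ\pi_{k-1}^{-1}}$. Its first $k$ blocks move
$x$ to $\pi_k(x)$, so the whole tour returns every state to its place.
A \emph{round} is the tour followed by one update.

The Markov chain $\Mm_S$ emits $u_S$ and then infinitely many rounds.
It has one state for each letter of $u_S$, of the tour, and of each
update. Its only random choice comes after the last letter of the tour,
when it draws one of the $|S|^2+|S|$ updates uniformly.

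\begin{lemma}
\label{lem:sem}
$\PSem(\Mm_S,\Bb_n)=1$.
\end{lemma}

\begin{proof}
After $u_S$ and after each later block, the set of reachable states is
$S$. By K\H{o}nig's Lemma, $\Bb_n$ has a run on the emitted word, and
this run is in $S$ at all block boundaries. Almost surely, there are
infinitely many stretches of $|S|$ consecutive rounds whose updates are
the blocks $\mrk_j$ for all $j\in S$. Within such a stretch, the run is
in the same state $x\in S$ at the start of every update. It therefore
takes the accepting transition during $\mrk_x$. \qed
\end{proof}

\begin{theorem}[Size of GFM Automata]
\label{thm:main}
Let $\Gg$ be an automaton, with any acceptance condition, such that
$\Ll(\Gg)\subseteq\Ll(\Bb_n)$ and $\PSyn(\Mm_S,\Gg)>0$ for all
nonempty $S\subseteq[n]$. Then $\Gg$ has at least $3^n-2^n$ states. In
particular, this holds for every GFM automaton that recognizes
$\Ll(\Bb_n)$.
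\end{theorem}

For the rest of this section, we fix such an automaton $\Gg$.

\subsection{Extracting Components}

We first isolate the part of $\Gg$ that is used to win on $\Mm_S$. A
\emph{step} is a finite path of $\Gg$ whose label is an $S$-block. We
view a step as an edge $g\xrightarrow{v}g'$ from its first to its last
state. A \emph{takeover} by $x\in S$ is a concatenation $v$ of
$S$-blocks that does not contain $\mathtt m$ and satisfies $f_v(y)=x$
for all $y\in S$.

\begin{lemma}[Component Properties]
\label{lem:comp}
For every nonempty $S\subseteq[n]$ there is a finite, strongly
connected multigraph $C_S$ with the following properties. Its vertices
are states of $\Gg$, its edges are steps, and it has at least one edge.
\begin{enumerate}
\item $\Gg$ can reach every vertex of $C_S$ on a word $u$ with
$\reach(u)=S$.
\item A run of $\Gg$ is accepting if it ends with a walk in $C_S$ that
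takes every edge of $C_S$ infinitely often.
\item For every vertex $g$ and every $x\in S$, there is a walk from $g$
to a vertex $g'$ whose label is a takeover by $x$. Moreover, $g'$ can
be chosen such that every edge of $C_S$ is the last edge of a walk from
$g'$ whose blocks form a prefix of a sequence of rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a strategy for $\Mm_S\times\Gg$ that produces an accepting run with
positive probability. After $u_S$, cut the run into steps at the block
boundaries. The \emph{position} $k\in\{0,\dots,r\}$ of a boundary is
the number of blocks of the current round that precede it.

At position $r$, the state of $\Gg$ is fixed before the update is
drawn, and each update has the same positive probability whatever the
history. By the conditional Borel--Cantelli Lemma, the run is almost
surely \emph{fair}: if it is infinitely often in a state $g$ at
position $r$, then it reads every update infinitely often from $g$ at
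position $r$. Hence there is a run $\rho$, on a word emitted by
$\Mm_S$, that is both accepting and fair.

Let $C_S$ consist of the steps that $\rho$ takes infinitely often,
together with their endpoints. There are only finitely many steps, so a
suffix of $\rho$ is a walk in $C_S$ that takes every edge infinitely
often. Thus $C_S$ is strongly connected. The prefixes of $\rho$ that
end at block boundaries give (1). A run as in (2) takes the same
transitions infinitely often as $\rho$, which gives (2).

For (3), call $(k,g)$ \emph{recurrent} if $\rho$ is infinitely often in
$g$ at position $k$. Every vertex belongs to a recurrent pair. Let
$(k,g)$ be recurrent, and let $v$ be a block that $\Mm_S$ can emit at
position $k$. Then $\rho$ reads $v$ infinitely often from $(k,g)$; for
$k=r$ this is fairness. It does so infinitely often by the same step.
This step is an edge of $C_S$ and leads to a recurrent pair. By
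induction, $C_S$ can follow every finite sequence of blocks that
$\Mm_S$ can emit from position $k$, and ends in a recurrent pair.

We apply this to the following sequence. First finish the current tour,
which moves $x$ to some $i\in S$. Then apply the updates $\cpy_{i,j}$
for all $j\in S$, with a full tour between any two of them. The
resulting word is a takeover by $x$, and the walk ends in a vertex $g'$
for which $(0,g')$ is recurrent. The suffix of $\rho$ that lies in
$C_S$ visits $g'$ at position $0$ and afterwards takes every edge. Its
segments are the required walks from $g'$. \qed
\end{proof}

\begin{lemma}
\label{lem:disjoint}
If $S\ne S'$, then $C_S$ and $C_{S'}$ have no vertex in common.
\end{lemma}

\begin{proof}
Suppose that $g$ is a vertex of both. By symmetry, assume that there is
an $x\in S\setminus S'$. By Lemma~\ref{lem:comp}(1), $\Gg$ reaches $g$
on a word $u$ with $\reach(u)=S'$. From $g$, take a walk in $C_S$ whose
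label $v$ is a takeover by $x$. Continue with a walk in $C_S$ that
takes every edge infinitely often, and let $\beta$ be its label. By
Lemma~\ref{lem:comp}(2), $\Gg$ accepts $uv\beta$.

Since $f_v$ maps all of $S$ to $x\notin S'$, every run of $\Bb_n$ is
outside $S$ after $uv$. By \eqref{eq:block}, it is outside $S$ at all
later block boundaries and takes no further accepting transition. So
$uv\beta\notin\Ll(\Bb_n)$, a contradiction. \qed
\end{proof}

\subsection{Counting States}

We know nothing about the internal structure of $\Gg$. Nevertheless, we
can attach to each vertex $g$ of $C_S$ a set $X(g)\subseteq S$ that
behaves like the second set of the breakpoint construction. It has to
grow from $\emptyset$ to $S$, and it can gain only one element per
round. For each size, it therefore spends a whole tour at that size,
and during this tour it runs through all sets of that size.

\begin{lemma}
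\label{lem:count}
$C_S$ has at least $2^{|S|}-1$ vertices.
\end{lemma}

\begin{proof}
For an $S$-block $v$ and $X\subseteq S$, let
\[
\post_v(X)=\{y\in S\mid f_v(y)\in X\text{ or $v$ marks $y$}\}.
\]
If $v=\perm_\pi$, then $\post_v(X)=\pi(X)$. If $v$ is $\cpy_{i,j}$ or
$\mrk_j$, then $\post_v(X)\subseteq X\cup\{j\}$.

\medskip\noindent\textbf{Labeling the Vertices:}
Define a graph $H$ on the pairs $(g,x)$, where $g$ is a vertex of $C_S$
and $x\in S$. For every edge $e=(g\xrightarrow{v}g')$ of $C_S$ and
every $y\in S$ that $v$ does not mark, $H$ has an edge from
$(g,f_v(y))$ to $(g',y)$. We say that this edge lies \emph{over} $e$. A
walk in $H$ thus describes a walk in $C_S$ together with a path of
$\Bb_n$, on the same word, that avoids the accepting transition.

Let $U$ be a strongly connected component of $H$ that no edge leaves,
and put
\[
X(g)=\{x\in S\mid (g,x)\notin U\}.
\]
For every edge $g\xrightarrow{v}g'$ of $C_S$ we have
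\begin{equation}
\label{eq:post}
X(g')\subseteq\post_v(X(g)).
\end{equation}
Indeed, if $y\in S\setminus\post_v(X(g))$, then $H$ has an edge from
$(g,f_v(y))\in U$ to $(g',y)$, and so $(g',y)\in U$.

\medskip\noindent\textbf{Finding the Empty Set:}
Pick $(g_0,x_0)\in U$. Lemma~\ref{lem:comp}(3) provides a walk $W$ from
$g_0$ to a vertex $g_1$ whose label is a takeover by $x_0$. A takeover
contains no $\mathtt m$. Hence, for every $y\in S$, there is a walk in
$H$ over $W$ from $(g_0,x_0)$ to $(g_1,y)$. It follows that
$X(g_1)=\emptyset$.

\medskip\noindent\textbf{Finding the Full Set:}
We claim that some edge $e^*=(g\xrightarrow{v}g')$ of $C_S$ satisfies
$\post_v(X(g))=S$. Suppose not. Then over every edge of $C_S$ lies an
edge of $H$ that starts in $U$, and hence lies within $U$. As $U$ is
strongly connected, it contains a closed walk from $(g_0,x_0)$ that
begins with a walk over $W$ and passes over every edge of $C_S$. Let
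$w$ be its label, and let $\Gg$ reach $g_0$ on a word $u$ with
$\reach(u)=S$. By Lemma~\ref{lem:comp}(2), $\Gg$ accepts $uw^\omega$.

Consider any run of $\Bb_n$ on $uw^\omega$. After $u$, it is in $S$ at
all block boundaries. Since $w$ begins with a takeover by $x_0$, the
run is in $x_0$ at the start of every copy of $w$, and hence also at
the end of every copy. Only one path labeled $w$ ends in $x_0$. It is
the path described by our closed walk, and it avoids the accepting
transition. Thus $uw^\omega\notin\Ll(\Bb_n)$. This contradiction proves
the claim.

\medskip\noindent\textbf{Finding All Proper Subsets:}
By Lemma~\ref{lem:comp}(3), $C_S$ has a walk
\[
g_1=h_0\xrightarrow{v_1}h_1\xrightarrow{v_2}\cdots\xrightarrow{v_N}h_N
\]
whose last edge is $e^*$ and whose blocks form a prefix of a sequence
of rounds. Let $X_i=X(h_i)$ for $i<N$, and let $X_N=S$. Then
$X_0=\emptyset$. By \eqref{eq:post} and the choice of $e^*$, we have
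$X_i\subseteq\post_{v_i}(X_{i-1})$ for $1\le i\le N$. So the size of
$X_i$ does not grow on a block of a tour, and it grows by at most one
on an update.

Fix $\ell$ with $0\le\ell<|S|$, and let $i$ be the least index with
$|X_i|>\ell$. Then $v_i$ is the update of a round, and
$|X_{i-1}|=\ell$. The $r$ blocks before $v_i$ form a full tour, which
starts at the index $j=i-1-r\ge0$. The sizes of $X_j,\dots,X_{j+r}$ are
at most $\ell$ by the choice of $i$. They do not increase, and the last
one is $\ell$. Hence they all equal $\ell$, the inclusions along this
tour are equalities, and
\[
X(h_{j+k})=\pi_k(X_j)\qquad\text{for }0\le k\le r .
\]
As $\pi_k$ ranges over all permutations of $S$, every $\ell$-element
subset of $S$ is a value of $X$. This holds for every $\ell<|S|$, so
$X$ takes at least $2^{|S|}-1$ different values. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:disjoint} and~\ref{lem:count}, the number of states
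of $\Gg$ is at least
\[
\sum_{\emptyset\ne S\subseteq[n]}\bigl(2^{|S|}-1\bigr)=3^n-2^n .
\]
By Lemma~\ref{lem:sem}, every GFM automaton for $\Ll(\Bb_n)$ satisfies
the hypothesis of the theorem. \qed
\end{proof}

Together with Theorem~\ref{thm:known}(1), this gives the exact bound.

\begin{corollary}
For $n\ge2$, translating NBAs with $n$ states into equivalent GFM
automata requires exactly $3^n-2^n$ states in the worst case. This
number is the same for slim B\"uchi automata as for automata with
arbitrary branching degree and acceptance condition.
\end{corollary}

The choice of transition-based input automata affects only a constant
factor. Redirecting the accepting transition of $\Bb_n$ to an accepting
copy of state $1$ gives an equivalent state-based NBA with $n+1$
states. The cost is thus $\Theta(3^n)$ in the state-based setting of
\cite{Schewe23s,Schewe23d} as well.

\section{Limit-Deterministic Automata}
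\label{sec:ldba}

\subsection{Bounding Both Parts of an LDBA}

Theorem~\ref{thm:main} asks only for a positive syntactic value, and
every LDBA provides one. This bounds the deterministic part. To bound
the initial part of an SLDBA, we look at the residual languages of
$\Bb_n$. Let $\Ll_S$ be the set of words that $\Bb_n$ accepts from some
state in $S$.

\begin{lemma}
\label{lem:residual}
The languages $\Ll_S$ with $\emptyset\ne S\subseteq[n]$ are nonempty
and pairwise distinct. None of them is recognized by a deterministic
B\"uchi automaton.
\end{lemma}

\begin{proof}
Let $\all_x=\cpy_{x,1}\cdots\cpy_{x,n}$. Then $f_{\all_x}$ is constant
with value $x$. Hence $\all_x\mathtt m^\omega\in\Ll_S$ if, and only if,
$x\in S$. This proves the first statement.

For the second, we use Landweber's argument \cite{Landwe69}. Suppose
that a deterministic B\"uchi automaton recognizes $\Ll_S$, and let
$x\in S$. Every word that starts with $\all_x$ and ends with
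$\mathtt m^\omega$ is in $\Ll_S$. We can therefore choose
$k_1,k_2,\dots$ in turn such that, on the word
\[
\all_x\,\mathtt m^{k_1}\,\all_2\,\mathtt m^{k_2}\,\all_2\,\mathtt m^{k_3}\cdots,
\]
the automaton takes an accepting transition within every
$\mathtt m^{k_i}$. So it accepts this word. But an infinite path of
$\Bb_n$ on this word is in state $2$ before each $\all_2$, and hence
throughout each $\mathtt m^{k_i}$. The word is therefore not in
$\Ll_S$. \qed
\end{proof}

\begin{theorem}[Size of LDBAs]
\label{thm:ldba}
Let $n\geq2$, and let $\Gg$ be an LDBA that recognizes $\Ll(\Bb_n)$.
\begin{enumerate}
\item The deterministic part of $\Gg$ has at least $3^n-2^n$ states.
\item If $\Gg$ is GFM, then its initial part has at least $2^n-1$
states.
\end{enumerate}
Consequently, translating NBAs with $n$ states into SLDBAs requires
exactly $3^n-1$ states in the worst case.
\end{theorem}

\begin{proof}
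(1) Every accepted word has a finite run prefix that ends in $Q_f$ and
whose unique continuation is accepting. There are countably many finite
run prefixes. By Lemma~\ref{lem:sem}, one of them serves this purpose
for a set of words that has positive probability in $\Mm_S$. The
strategy that follows this prefix for as long as it can shows that
$\PSyn(\Mm_S,\Gg)>0$. So the results of Section~\ref{sec:size} apply to
$\Gg$. By Lemma~\ref{lem:comp}(2), some step of $C_S$ contains an
accepting transition and thus ends in $Q_f$. As $C_S$ is strongly
connected and no transition leaves $Q_f$, all vertices of $C_S$ are in
$Q_f$. Now apply Lemmas~\ref{lem:disjoint} and~\ref{lem:count}.

(2) Fix a nonempty $S$, and write $\Ll(g)$ for the language that $\Gg$
accepts from $g$. Every state $g$ that $\Gg$ can reach on $u_S$
satisfies $\Ll(g)\subseteq\Ll_S$, and there is at least one such state.
Suppose that the inclusion is strict for all of them. For each one,
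choose an ultimately periodic word
$\alpha_g\in\Ll_S\setminus\Ll(g)$. Consider the Markov chain that emits
$u_S$ and then one of the words $\alpha_g$, drawn uniformly. Its
semantic value is $1$. Its syntactic value is less than $1$, because
the state $g$ after $u_S$ is fixed before the draw, and $\alpha_g$ is
drawn with probability at least $1/|Q_i\cup Q_f|$. This contradicts the
GFM property.

So for each nonempty $S$, some state of $\Gg$ has the language
$\Ll_S$. By Lemma~\ref{lem:residual}, these $2^n-1$ states are distinct
and lie outside $Q_f$. The final statement follows with
Theorem~\ref{thm:known}(2). \qed
\end{proof}

\subsection{Constructing Slim SLDBAs}

The SLDBA of Theorem~\ref{thm:known}(2) may have exponentially many
successors per state and letter, while $\Ss$ is in general not limit
deterministic. We now obtain both properties at once. The construction
uses the promotions of \cite{Hahn20}, and the idea of trying one
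breakpoint construction after another is related to the
multi-breakpoint approach of \cite{Hahn15}. The additional observation
is that $n-1$ promotions per run suffice, so that promotions need not
be accepting.

Given an NBA $\Bb$ with $n$ states, define $\Ss'$ on the states
$P\times\{0,1\}$. Its initial state is $((\{q_0\},\emptyset),0)$, and
its transitions are as follows.
\begin{enumerate}
\item Layer $0$ has all breakpoint transitions and all promotions. None
of them is accepting.
\item Every reset $(p,\sigma,p')$ also gives a non-accepting
\emph{jump} from $(p,0)$ to $(p',1)$ on $\sigma$.
\item Layer $1$ has the breakpoint transitions, and its resets are
accepting.
\end{enumerate}

\begin{theorem}[Slim SLDBA]
\label{thm:slim}
The automaton $\Ss'$ is a slim SLDBA with $2(3^n-2^n)$ states that
recognizes $\Ll(\Bb)$.
\end{theorem}

\begin{proof}
By construction, $\Ss'$ is limit deterministic. It is slim because no
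state has both a reset and a promotion on the same letter. Erasing the
layers turns an accepting run of $\Ss'$ into an accepting run of $\Ss$,
so $\Ll(\Ss')\subseteq\Ll(\Bb)$. It remains to show that
$\PSyn(\Mm,\Ss')\ge\PSem(\Mm,\Bb)$ for every Markov chain $\Mm$.
Applied to chains that emit a single ultimately periodic word, this
gives $\Ll(\Ss')=\Ll(\Bb)$, and the GFM property then follows.

\medskip\noindent\textbf{Values:}
Let $\val(s,S)$ be the probability that the word emitted from $s$ is
accepted by $\Bb$ from some state in $S$. It is the expectation of
$\val(s',\delta(S,L(s)))$ over the successors $s'$ of $s$. Let $\Dd$ be
the deterministic automaton of breakpoint transitions, completed by a
sink $(\emptyset,\emptyset)$. We give the state $(s,S,T)$ of the Markov
chain $\Mm\times\Dd$ the value $\val(s,S)$.

By L\'evy's zero--one law, the value along a path converges almost
surely to $1$ or $0$, according to whether $\Bb$ accepts the emitted
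word from the first set of the starting state. So every LSCC has
constant value $0$ or $1$. Call it \emph{good} in the latter case. The
probability of reaching a good LSCC from a state equals the value of
that state.

We claim that a good LSCC without resets contains a state $(s,S,T)$
with $\val(s,T)=1$. Start in this LSCC, and let $(s_k,S_k,T_k)$ be the
state at time $k$. Almost surely, $\Bb$ has an accepting path on the
emitted word that starts in $S_0$. As there are no resets, this path is
in $T_k$ at all times $k$ after its first accepting transition. Hence
the expectation of $\val(s_k,T_k)$ tends to $1$. The LSCC is finite, so
the claim follows.

\medskip\noindent\textbf{The Strategy:}
The strategy works in phases. In each phase, it follows the breakpoint
transitions in layer $0$ until it enters an LSCC of $\Mm\times\Dd$. If
this LSCC is not good, it gives up.

If the LSCC is good and contains a reset, the strategy jumps at the
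next reset. It then sees infinitely many resets in layer $1$ almost
surely.

If the LSCC is good and has no reset, the strategy waits for a state
$(s,S,T)$ with $\val(s,T)=1$. There we have
$\emptyset\neq\delta(T,L(s))\subseteq R'\ne R$, so a promotion is
available. The strategy takes it and starts a new phase. The new phase
begins in a state of value $1$, because $R'\supseteq\delta(T,L(s))$.
It therefore reaches a good LSCC almost surely.

\medskip\noindent\textbf{Termination:}
Fix a path of $\Mm$. Let $(S^j_k,T^j_k)$ be the state that $\Dd$ would
have at time $k$ if phase $j$ were continued forever. If phase $j$ ends
with a promotion, this continuation stays in a good LSCC without
resets. Directly after the promotion, $S^{j+1}_k=T^j_k$. By induction,
\[
S^{j+1}_k\subseteq T^j_k\subsetneq S^j_k
\]
holds at all later times as well. After $n$ promotions we would have a
strictly decreasing chain of $n+1$ nonempty subsets of $Q$, which is
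impossible.

Hence, if the first phase reaches a good LSCC, the strategy almost
surely jumps and produces an accepting run. This happens with
probability $\PSem(\Mm,\Bb)$. \qed
\end{proof}

By Theorem~\ref{thm:ldba}, the size of $\Ss'$ is within a factor of two
of the worst-case optimum, even among LDBAs that are neither slim nor
GFM.

\section{Deciding the Good-for-MDPs Property}
\label{sec:decide}

We reduce from the following \emph{avoidance game}. It is given by a
nondeterministic finite-word automaton $\Nn$ over an alphabet
$\{0,1\}\times\Lambda$. In each turn, the environment picks
$d\in\{0,1\}$, the builder answers with $\lambda\in\Lambda$, and the
letter $(d,\lambda)$ is appended to the play. The builder wins an
infinite play if $\Nn$ accepts none of its prefixes. This is a safety
game on the subset automaton of $\Nn$. If the builder can win, she can
therefore do so with a strategy that remembers only the current subset.
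The next lemma is a standard encoding of alternation, which we include
for completeness.

\begin{lemma}
\label{lem:game}
Deciding whether the builder wins the avoidance game is
\textsc{ExpTime}-hard.
\end{lemma}

\begin{proof}
Every language in \textsc{ExpTime} is accepted by an alternating Turing
machine that uses polynomial space and halts on all computations
\cite{Chandra81}. For a given input, write configurations as words of
a fixed polynomial length $p$, in which one symbol carries the control
state. We may assume that every configuration $K$ has two successors
$K^0$ and $K^1$, both equal to $K$ if $K$ is halting. The $i$-th symbol
of $K^e$ is determined by $e$ and the symbols of $K$ at positions
$i-1$, $i$, and $i+1$.

The builder's answers are meant to spell $K_0e_0K_1e_1\cdots$, with
configurations $K_k$ and bits $e_k$. Let $\Nn$ accept the prefixes that
show one of these faults:
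\begin{enumerate}
\item the format is wrong, or $K_0$ is not the initial configuration;
\item a symbol of some $K_{k+1}$ differs from the one determined by
$e_k$ and $K_k$;
\item $K_k$ is universal, and $e_k$ differs from the bit that the
environment picked in the same turn;
\item a rejecting control state occurs.
\end{enumerate}
To detect a fault, $\Nn$ guesses its position, counts up to $O(p)$, and
stores a constant number of symbols. So $\Nn$ has polynomial size. In a
play without faults of the first three kinds, the builder picks the
existential moves and the environment picks the universal ones. She can
thus avoid all faults if, and only if, the machine accepts. \qed
\end{proof}

We turn $\Nn$ into an NBA that can obtain accepting transitions in two
ways. It can find a fault, retrying after every occurrence of a restart
letter $\#$; such retries are also used in the \textsc{PSpace}-hardness
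proof of \cite{Schewe23d}. Or it can make a prediction about the next
letter and block if it is wrong, like the automaton in
\cite[Figure~1]{Hahn20}. The new point is the combination of the two. A
Markov chain that defeats all predictions has to offer every move of
the environment, and so it contains a strategy for the builder.

Let $\Nn$ have states $Y$, initial state $y_0$, and final states $F$.
Let $\Sigma_d=\{d\}\times\Lambda$ for $d\in\{0,1\}$, and let
$\Sigma_\#=\{\#\}$. The NBA $\Aa_\Nn$ has the alphabet
$\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_\#$, the states
$Y\cup\{\iota,p_0,p_1,p_\#\}$, and the initial state $\iota$. For all
$\sigma\in\Sigma$ and $d\in\{0,1,\#\}$, it has these transitions:
\begin{enumerate}
\item $(\iota,\sigma,\iota)$ and $(\iota,\sigma,p_d)$, which are not
accepting;
\item $(p_d,\sigma,\iota)$ if $\sigma\notin\Sigma_d$, which is
accepting;
\item $(\iota,\#,y_0)$ and the transitions of $\Nn$, which are not
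accepting;
\item $(y,\sigma,\iota)$ for $y\in Y$, which is accepting if, and only
if, $y\in F$.
\end{enumerate}

\begin{lemma}
\label{lem:reduction}
$\Aa_\Nn$ accepts every word. If the builder wins the avoidance game,
then $\PSyn(\Mm,\Aa_\Nn)=0$ for some Markov chain $\Mm$. Otherwise,
$\Aa_\Nn$ is GFM.
\end{lemma}

\begin{proof}
On any word, a run can alternate between $\iota$ and the states $p_d$,
choosing $d$ such that the next letter is not in $\Sigma_d$. So every
word is accepted.

\medskip\noindent\textbf{The Builder Wins:}
Fix a finite-memory winning strategy. Let $\Mm$ first emit $\#$ and
then repeatedly draw $d\in\{0,1,\#\}$ uniformly. For $d=\#$, it emits
$\#$ and restarts the game. Otherwise it emits $(d,\lambda)$, where
$\lambda$ is the builder's answer.

Whenever $\Aa_\Nn$ is in a state $y\in Y$, the automaton $\Nn$ can
reach $y$ on the word read since the last $\#$. This word is a prefix
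of a play that the builder wins, so $y\notin F$. An accepting run must
therefore visit the states $p_d$ infinitely often. Each such visit
blocks the run with probability $1/3$, whatever the history. Hence
$\PSyn(\Mm,\Aa_\Nn)=0$.

\medskip\noindent\textbf{The Builder Does Not Win:}
Let $\Mm$ be any Markov chain. We show that $\PSyn(\Mm,\Aa_\Nn)=1$. The
strategy stays in $\iota$ until $\Mm$ enters an LSCC. There are two
cases.

Suppose first that, for some state $s$ of the LSCC and some $d$, no
successor of $s$ has a label in $\Sigma_d$. The strategy moves to $p_d$
whenever the product is in $(s,\iota)$, and otherwise stays in or
returns to $\iota$. It never blocks. At every visit to $s$, or directly
after it, it takes an accepting transition. Almost surely there are
infinitely many such visits.

Otherwise, every state of the LSCC has successors with labels in each
of $\Sigma_0$, $\Sigma_1$, and $\Sigma_\#$. Fix a state $s$ of the LSCC
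with label $\#$. The builder can play as follows: starting from $s$,
she responds to $d$ by moving to a successor with some label
$(d,\lambda)$ and answering $\lambda$. This strategy is not winning. So
the LSCC contains a path $s\,s_1\cdots s_k$ for which $\Nn$ has an
accepting run $y_0\cdots y_k$ on $L(s_1)\cdots L(s_k)$.

Whenever the product is in $(s,\iota)$, our strategy starts an attempt.
It moves to $y_0$ and follows this run for as long as $\Mm$ follows the
path. It returns to $\iota$ when $\Mm$ deviates or after reaching
$y_k$, and then waits for the next visit to $s$. An attempt lasts at
most $k+2$ moves. With a fixed positive probability, whatever the
history, it ends with the accepting transition from $y_k$. Almost
surely there are infinitely many attempts, and infinitely many of them
succeed. \qed
\end{proof}

\begin{theorem}[Complexity of the GFM Property]
Deciding whether an NBA is GFM is \textsc{ExpTime}-complete. It is
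\textsc{ExpTime}-hard even under the promise that the NBA accepts every
word and either is GFM or has syntactic value $0$ on some Markov chain.
\end{theorem}

\begin{proof}
Hardness follows from Lemmas~\ref{lem:game} and~\ref{lem:reduction},
since \textsc{ExpTime} is closed under complement. Membership is proved
in \cite{Schewe23d} for complete NBAs with accepting states. An NBA can
be brought into this form by adding a rejecting sink and recording in
the state whether the last transition was accepting. This changes
neither the semantic nor the syntactic values, so both bounds hold for
both forms of acceptance. \qed
\end{proof}

\section{Conclusion}

We have shown that making an NBA good for MDPs costs exactly $3^n-2^n$
states in the worst case, and exactly $3^n-1$ states if the result has
to be a limit-deterministic B\"uchi automaton. The first bound is
attained with B\"uchi acceptance and two successors per state and
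letter. These restrictions, which were introduced for reinforcement
learning, are therefore free in terms of worst-case size. We have also
shown that testing whether the translation can be skipped is
\textsc{ExpTime}-complete.

Two questions remain. For automata that are slim, limit deterministic,
and GFM, our bounds differ by a factor of less than two. Also, our
lower bounds concern nondeterministic automata over the original
alphabet. They do not address alternating GFM automata \cite{Hahn22} or
reductions that move the automaton's choices into the alphabet
\cite{Weinhu25}, and it would be useful to know whether these can get
below $3^n$.

\end{document}
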